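# The local Hamiltonian structures of the Benney, Toda and rational hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** All Hamiltonian structures of Dubrovin–Novikov type are found for the dispersionless hierarchy whose Lax function is a product of linear factors raised to arbitrary non-zero complex powers. There are one, two or three, and an arithmetic condition on the powers decides which. For any Lax operator that is a ratio of two difference operators of different orders, the structures given by this condition are lifted, in closed form, to compatible local Hamiltonian operators of the lattice hierarchy. The symbols of these operators are diagonalised exactly, which gives all their central invariants. In particular, the rational reduction of the 2D Toda hierarchy of bidegree $(a,b)$ has a non-degenerate local bi-Hamiltonian structure if and only if $a=1$ or $b=1$.

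## 1. Introduction

The long wave limit of the Toda chain,
$$u_t=uv_x,\qquad v_t=vu_x,$$
is Hamiltonian in three independent ways, and so is the chain itself [1]. This paper determines how many of these structures survive in multicomponent versions of the system.

Fairlie and Strachan [2] studied such versions by taking the zeros and poles of the Lax function as fields. With arbitrary exponents, the Lax function is
$$\mathcal L=p^{\epsilon_0}\prod_{i=1}^N(p+u_i)^{\epsilon_i},\qquad d=\epsilon_0+\dots+\epsilon_N,\qquad \epsilon_\infty=-d, \tag{1.1}$$
and the hierarchy is
$$\frac{\partial\mathcal L}{\partial t_n}=\{(\mathcal L^{n/d})_+,\mathcal L\},\qquad \{F,G\}=p(F_pG_x-F_xG_p). \tag{1.2}$$
Here $(\ )_+$ is the polynomial part of the expansion at $p=\infty$. Unless otherwise stated, $N\ge2$ and the $N+2$ *exponents* $\epsilon_0,\epsilon_1,\dots,\epsilon_N,\epsilon_\infty$ are non-zero complex numbers. They belong to the *marked points* $0,-u_1,\dots,-u_N,\infty$.

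**Example 1.1** The multicomponent Toda hierarchy of [2] has exponents $(-1;1,\dots,1;1-N)$, and the Benney hierarchy has $(1-N;1,\dots,1;-1)$. Setting some of the fields equal adds the corresponding exponents.

**Example 1.2** The rational reduction of the 2D Toda hierarchy of bidegree $(a,b)$, introduced in [3], has the Lax operator
$$L=(\Lambda^a+\dots+a_0)(1+\dots+b_{-b}\Lambda^{-b})^{-1},\qquad \Lambda=e^{\hbar\partial_x}.$$
In the dispersionless limit $\epsilon_0=b$ and $\epsilon_\infty=-a$. Of the other exponents, $a$ equal $1$ and $b$ equal $-1$. The case $a=b=1$ is the Ablowitz–Ladik hierarchy.

A *local Hamiltonian structure* of (1.2) will mean a Dubrovin–Novikov operator [4] with non-degenerate metric for which all the flows are Hamiltonian. The *number* of structures is the dimension of their linear span.

One structure for the Toda hierarchy was found in [2, Theorem 4.1]. Strachan [5] gave a second, and also treated rational functions with one movable pole. Extending Dubrovin's construction [6], Romano [7] showed that integer exponents always give one structure, with another if all zeros of $\mathcal L$ are simple and another if all its poles are simple; see also [3]. These are existence results and do not exclude further structures. Complete lists are known for some other systems, such as the Whitham equations of the KdV, NLS and sine-Gordon equations [8].

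On the lattice, one structure is known for all the reductions of [3], and further ones have been found family by family. The bigraded Toda and $q$-deformed Gelfand–Dickey hierarchies have two [9, 10], and the Ablowitz–Ladik hierarchy has three [11]. Recently Qu and Zhao [12] constructed two for bidegree $(a,1)$, noting that the extension to general bidegree is unclear. Zhang, Zhao and Li [13] constructed three for one four-field system and computed their central invariants. Liu, Qu and Wu [14] showed that the central invariants equal $1/24$ for the families of [9, 10, 12].

Three results are proved here.

- Theorem 3.2 lists all local Hamiltonian structures of (1.2), for all exponents.
- Theorem 4.3 constructs compatible local Hamiltonian operators for every ratio of two difference operators of different orders.
- Theorem 5.1 diagonalises the symbols of these operators to all orders in $\hbar$. This gives their central invariants. It also shows that they account for every dispersionless structure, with one exception for two fields.

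## 2. The hierarchy in Riemann invariants

The formulae of this section are of a standard type [15, 16]. They are derived here because the exponents are arbitrary. All functions are holomorphic, and all statements are local near a generic point $u$.

Put $f=\log\mathcal L$, and let a prime denote $\partial/\partial p$. The rational function $f'$ has $N$ finite zeros $p_1,\dots,p_N$. They are generically simple. Indeed, if $p(u)$ were a multiple zero on an open set, differentiating $f'(p(u))=0$ in $u_i$ would give $\epsilon_i/(p+u_i)^2=0$. Define
$$r_k=f(p_k),\qquad \lambda_k=e^{r_k},\qquad \psi_k=f''(p_k)^{-1/2}.$$
The matrix $\partial r_k/\partial u_i=\epsilon_i/(p_k+u_i)$ is invertible by Cauchy's determinant formula, so the $r_k$ are coordinates. Write $\partial_k=\partial/\partial r_k$.

Evaluating (1.2) at $p=p_k$ shows that every flow is diagonal in these coordinates, and that the first is
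$$r_{k,t_1}=p_k\,r_{k,x}. \tag{2.1}$$
The flows commute, since $\mathcal L^{1/d}=p+\dots$ satisfies the usual dispersionless Toda equations.

**Lemma 2.1** Let $v_k(p)=\psi_k^2\left(\dfrac1{p_k}+\dfrac1{p-p_k}\right)$. Then, for $j\ne k$,
$$\partial_kf=v_kf',\qquad \partial_ku_i=v_k(-u_i),\qquad \partial_kp_j=-v_k(p_j),\qquad \partial_k\log\psi_j=\frac{\psi_k^2}{(p_j-p_k)^2}. \tag{2.2}$$

**Proof** Note that $v_k(0)=0$. Both sides of the first equation are rational in $p$, vanish at infinity, and have at most simple poles, located at the $-u_i$. Both take the value $\delta_{jk}$ at each of the $N$ points $p_j$, so they are equal. The residue at $-u_i$ gives the second equation, and differentiating $f'(p_j)=0$ gives the third. Finally,
$$\partial_k\big(f''(p_j)\big)=(v_kf')''(p_j)+f'''(p_j)\,\partial_kp_j=2v_k'(p_j)f''(p_j),$$
which is the fourth. $\square$

Tsarev's theorem [17] concerns a diagonal system $r_{k,t}=w_kr_{k,x}$ with distinct velocities. The system is Hamiltonian for the Dubrovin–Novikov operator of a flat metric $g$ if and only if $g$ is diagonal and
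$$\partial_k\log\sqrt{g_{jj}}=\frac{\partial_kw_j}{w_k-w_j},\qquad j\ne k.$$
Every diagonal system commuting with it is then Hamiltonian for the same operator.

By (2.2), $\sqrt{g_{jj}}=h_j:=\psi_j/p_j$ solves these equations for (2.1). Hence the local Hamiltonian structures of (1.2) are exactly the flat metrics of the form
$$g^{kk}=\phi_k(r_k)\,p_k^2f''(p_k),\qquad g^{jk}=0\quad(j\neq k). \tag{2.3}$$
At this stage the $\phi_k$ are unrelated non-zero functions of one variable. Their derivatives are written $\dot\phi_k$.

**Proposition 2.2** Let $V=\sum_k\phi_k\partial_k$ and $\beta_{ij}=\psi_i\psi_j/(p_i-p_j)^2$. The metric (2.3) is flat if and only if
$$V(\log\beta_{ij})+\tfrac12(\dot\phi_i+\dot\phi_j)=0\qquad\text{for all } i\ne j. \tag{2.4}$$

**Proof** By (2.2), $\partial_ih_j/h_i=\beta_{ij}$. For distinct $i,j,k$ the same equations give
$$\partial_k\log\beta_{ij}=\psi_k^2\Big(\frac1{p_k-p_i}-\frac1{p_k-p_j}\Big)^2,\qquad\text{that is,}\qquad \partial_k\beta_{ij}=\beta_{ik}\beta_{kj}. \tag{2.5}$$
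The rotation coefficients of (2.3) are $\tilde\beta_{ij}=\beta_{ij}\sqrt{\phi_i/\phi_j}$, and flatness is equivalent to the Lamé equations
$$\partial_k\tilde\beta_{ij}=\tilde\beta_{ik}\tilde\beta_{kj},\qquad \partial_i\tilde\beta_{ij}+\partial_j\tilde\beta_{ji}+\sum_{k\ne i,j}\tilde\beta_{ki}\tilde\beta_{kj}=0.$$
The first set holds by (2.5). Multiplying the second by $\sqrt{\phi_i\phi_j}/\beta_{ij}$ and using (2.5) gives (2.4). $\square$

## 3. The Hamiltonian structures of the hierarchy

Define
$$\Sigma=\{\sigma\in\mathbb C:\ \sigma\epsilon_a\text{ is an integer}\ge-1\text{ for }a=0,1,\dots,N,\infty\}.$$
Thus $\sigma\in\Sigma$ exactly when $\mathcal L^\sigma$ is a rational function with no multiple pole on the Riemann sphere. Let $g_\sigma$ be the contravariant metric (2.3) with $\phi_k=e^{\sigma r_k}$.

**Lemma 3.1** The set $\Sigma$ is $\{0\}$, $\{0,\sigma\}$ or $\{0,\sigma,-\sigma\}$. The last case occurs exactly when all exponents agree up to sign.

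**Proof** For non-zero $\sigma\in\Sigma$, the $\sigma\epsilon_a$ are non-zero integers with sum zero, so the least is $-1$. Hence any two non-zero elements of $\Sigma$ are integer multiples of each other, and so agree up to sign. Both $\sigma$ and $-\sigma$ lie in $\Sigma$ exactly when every $\sigma\epsilon_a$ is $\pm1$. $\square$

**Theorem 3.2** The local Hamiltonian structures of (1.2) are exactly those given by the non-zero linear combinations of the metrics $g_\sigma$, $\sigma\in\Sigma$, with one exception. If $N=2$ and the exponents are, in some order, proportional to $(1,1,1,-3)$, then $\Sigma=\{0,\sigma\}$ and the metric $g_{-\sigma}$ must be added to the list.

**Proof** The method is to assemble the functions $\phi_k$ into one rational function of $p$, and then to show by counting zeros that it depends on $\mathcal L$ alone.

*Step 1: a reformulation of (2.4).* Let $\mathcal R$ be the space of rational functions of $p$ having at most simple poles at the marked points and no other poles. Its dimension is $N+3$. For a polynomial $q(p)$ of degree at most two, put
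$$W=Vf+qf'\in\mathcal R.$$
The map $(V,q)\mapsto W$ is injective at each point $u$, because $W(p_k)=Vr_k$. By dimension it is a bijection onto $\mathcal R$.

We claim that (2.4) holds if and only if $q$ can be chosen so that
$$W=\phi_k(f)+O\big((p-p_k)^3\big)\qquad\text{for every }k. \tag{3.1}$$

Put $y_k=Vp_k$ and $\eta_k=\frac12\big(\dot\phi_k-V\log f''(p_k)\big)$. Then (2.4) reads
$$\eta_i+\eta_j=2\,\frac{y_i-y_j}{p_i-p_j}. \tag{3.2}$$
These equations hold whenever
$$y_k=q(p_k),\qquad \eta_k=q'(p_k)\qquad\text{for every }k, \tag{3.3}$$
with $\deg q\le2$. Conversely, given a solution of (3.2), subtract one of the form (3.3) so that $y_1=y_2=\eta_1=0$. Then $\eta_2=0$, and for $j\ge3$
$$\eta_j=\frac{2y_j}{p_j-p_1}=\frac{2y_j}{p_j-p_2},$$
so $y_j=\eta_j=0$. Thus (2.4) is equivalent to (3.3).

Now put $\zeta=p-p_k$ and apply $V+q\,\partial_p$ to $f=r_k+\frac12f''(p_k)\zeta^2+O(\zeta^3)$. The coefficient of $\zeta$ in $W$ is $f''(p_k)(q(p_k)-y_k)$. When it vanishes,
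$$W=\phi_k+\tfrac12f''(p_k)\big(V\log f''(p_k)+2q'(p_k)\big)\zeta^2+O(\zeta^3).$$
On the other hand, $\phi_k(f)=\phi_k+\frac12f''(p_k)\dot\phi_k\zeta^2+O(\zeta^3)$. Hence (3.1) is also equivalent to (3.3), which proves the claim.

*Step 2: existence.* If $\sigma\in\Sigma$, then $e^{\sigma f}\in\mathcal R$. So $e^{\sigma f}=Vf+qf'$ with $Vr_k=e^{\sigma r_k}$, and (3.1) holds with no remainder. Thus $g_\sigma$ is flat. Since (2.4) is linear, the non-zero linear combinations are flat too.

*Step 3: completeness for $N\ge3$.* Take a solution of (2.4) and the corresponding $W$. The operators
$$D_k=\partial_k-v_k(p)\,\partial_p$$
annihilate $f$, by (2.2). Let $\zeta$ be one of $p$, $1/p$, $p+u_i$, or $p-p_j$ with $j\ne k$. In each case $D_k\zeta$ vanishes at $\zeta=0$, by (2.2) and the form of $v_k$. So $D_k$ neither raises the order of a pole nor lowers the order of a zero at these points. At $p_k$ it lowers the order of a zero by at most two.

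Near $p_j$ we have $D_kW=D_k(W-\phi_j(f))$. By (3.1), $D_kW$ therefore vanishes to third order at each $p_j$ with $j\ne k$, and it also vanishes at $p_k$. Hence $D_kW$ lies in $\mathcal R$ and has at least $3N-2$ zeros. A non-zero element of $\mathcal R$ has at most $N+2$ zeros. For $N\ge3$ it follows that
$$D_kW=0,\qquad k=1,\dots,N. \tag{3.4}$$

Let $\mathcal E$ be the space of all $W(p;u)$ that lie in $\mathcal R$ for each $u$ and satisfy (3.4). In the local coordinates $(r_1,\dots,r_N,f)$ the operator $D_k$ is $\partial/\partial r_k$, so each such $W$ is a function $\phi(f)$. It is therefore determined by its values at one $u$, and $\mathcal E$ is finite-dimensional.

Since $v_k$ has a pole at $p_k$, (3.4) forces $W'(p_k)=0$. Hence $W'/f'=\dot\phi(f)$ again lies in $\mathcal E$. A finite-dimensional space of functions that is closed under differentiation is the solution space of a linear differential equation with constant coefficients. The characteristic roots $\sigma$ are simple, since otherwise $e^{\sigma f}$ and $fe^{\sigma f}$, and hence $f$, would be rational. Each root lies in $\Sigma$, because $e^{\sigma f}\in\mathcal R$. Thus
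$$W=\sum_{\sigma\in\Sigma}c_\sigma\mathcal L^\sigma,\qquad \phi_k=W(p_k)=\sum_{\sigma\in\Sigma}c_\sigma e^{\sigma r_k}.$$

*Step 4: completeness for $N=2$.* Since $\phi_1=\phi_2=1$ is a solution, $\beta=\beta_{12}$ depends only on $\rho=r_1-r_2$. Equation (2.4) says that $V$ is a Killing field of the metric $\beta^2dr_1dr_2$. The curvature of this metric is a constant multiple of $K=\beta^{-2}(\log\beta)_{\rho\rho}$.

If $K$ is not constant, then $VK=0$ gives $\phi_1(r_1)=\phi_2(r_2)$, so both equal one constant. Step 2 then shows that $\Sigma=\{0\}$, and the theorem holds.

If $K$ is constant, the Killing fields form a space of dimension three, and
$$\big((\log\beta)_\rho\big)^2=K\beta^2+c \tag{3.5}$$
for a constant $c$. This identity persists under analytic continuation in $u$.

Place two of the finite marked points, with exponents satisfying $\epsilon_a+\epsilon_b\ne0$, at $z$ and $z+\tau$, and let $\tau\to0$. One critical point, say $p_1$, satisfies
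$$p_1=z+\frac{\epsilon_a\tau}{\epsilon_a+\epsilon_b}+O(\tau^2),\qquad f''(p_1)=-\frac{(\epsilon_a+\epsilon_b)^3}{\epsilon_a\epsilon_b\,\tau^2}\big(1+O(\tau)\big).$$
The other tends to the simple zero of the limit of $f'$. Hence $\log\beta-\log\tau$ and $\rho-(\epsilon_a+\epsilon_b)\log\tau$ are holomorphic at $\tau=0$, and (3.5) gives $c=(\epsilon_a+\epsilon_b)^{-2}$.

So the non-zero members of $\epsilon_0+\epsilon_1$, $\epsilon_0+\epsilon_2$, $\epsilon_1+\epsilon_2$ agree up to sign. Solving for the exponents leaves three possibilities.

- If none or exactly two of the sums are non-zero, some exponent vanishes. This is excluded.
- If exactly one is non-zero, the exponents are proportional to $(1,1,-1,-1)$ in some order. Step 2 then supplies all three solutions.
- If all three are non-zero, the exponents are proportional to $(1,1,1,-3)$ in some order, and $\Sigma=\{0,\sigma\}$.

In the last case, (2.4) with $\phi_k=e^{\sigma r_k}$ reads $(\log\beta)_\rho=-\frac\sigma2\coth\frac{\sigma\rho}2$. This is even in $\sigma$, so $g_{-\sigma}$ is the third solution. $\square$

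The extra structure in the exceptional case is of the kind found by Nutku in gas dynamics [18].

In the variables $u_i$, equation (2.2) gives
$$g_\sigma^{ij}=u_iu_j\sum_k\operatorname*{Res}_{p=p_k}\frac{\mathcal L^\sigma\,dp}{(p+u_i)(p+u_j)f'},\qquad g_0^{ij}=u_iu_j\Big(\frac1d-\frac{\delta_{ij}}{\epsilon_i}\Big).$$
For the Toda exponents, $g_0$ is a multiple of the metric of [2].

**Example 3.3** The Toda and Benney hierarchies have exactly three local Hamiltonian structures for $N=2$, and exactly two for $N\ge3$. Every proper reduction obtained by setting fields equal, with at least two fields remaining, has exactly one.

**Example 3.4** The dispersionless rational reduction of bidegree $(a,b)$ has three structures if $a=b=1$, two if exactly one of $a,b$ equals $1$, and one if $a,b\ge2$. The introductions of [3, 12] mention a tri-Hamiltonian structure for $a=b$. For $a\ge2$ this requires the Lax function to be multiplied by a suitable power of $p$, such as $p^{1-a}$, as the generalised reductions of [3] permit.

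## 4. Rational Lax operators

Fix integers $d\ge1$, $m\le d$ and $l\le0$, with $N=d-m-l\ge2$. Let $\mathcal M$ be the space of pairs
$$A=\sum_{j=m}^d a_j\Lambda^j,\qquad B=\sum_{j=l}^0b_j\Lambda^j,\qquad a_d=b_0=1. \tag{4.1}$$
Put $L=AB^{-1}$ and $\hat L=B^{-1}A$, expanded in decreasing powers of $\Lambda$. Every ratio of monic difference operators of different orders has this form, after inversion if necessary. The flows are [3]
$$\hbar A_{t_n}=(L^{n/d})_+A-A(\hat L^{n/d})_+,\qquad \hbar B_{t_n}=(L^{n/d})_+B-B(\hat L^{n/d})_+. \tag{4.2}$$
They preserve $\mathcal M$, because $L^\alpha A=A\hat L^\alpha$ and $L^\alpha B=B\hat L^\alpha$.

As $\hbar\to0$ these flows become (1.2) for $\mathcal L=A(p)/B(p)$. This function has $\epsilon_0=m-l$, $\epsilon_\infty=-d$ and $\epsilon_i=\pm1$. Hence $\Sigma\subseteq\{0,\pm1\}$, and
$$-1\in\Sigma\iff m\le l+1,\qquad\qquad 1\in\Sigma\iff d=1\text{ and }m\ge l-1. \tag{4.3}$$
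In this section $m=l$ is allowed, so the rational Lax functions of [2, §6] are included.

As in [12, 14], an operator is *local* if it is a power series in $\hbar$ whose coefficient of $\hbar^j$ is a differential operator of total degree $j+1$ in $x$-derivatives.

### 4.1. Three brackets on pairs of operators

For a difference operator $M$, let $M_{>0}$, $M_0$ and $M_{<0}$ be its parts of positive, zero and negative degree. Define
$$\operatorname{Tr}M=\int M_0\,dx,\qquad R(M)=\tfrac12(M_{>0}-M_{<0}),\qquad S_{CD}X=R(CX)D-D\,R(XC).$$
The map $R$ is skew for the trace form and satisfies the modified Yang–Baxter equation. By the standard $r$-matrix theorem [19, 20], $X\mapsto S_{AA}X$ is therefore a Hamiltonian operator on the space of difference operators $A$. It defines the Sklyanin bracket.

In $S_{CD}+S_{DC}$, adding a multiple of the identity to $R$ changes nothing. So in this sum $R$ may be replaced by either of
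$$R_+(M)=M_{>0}+\tfrac12M_0,\qquad R_-(M)=-M_{<0}-\tfrac12M_0. \tag{4.4}$$

Let $U$ be the space of operators whose powers of $\Lambda$ lie in a fixed finite interval containing $[m,d]$ and $[l,0]$. For $C,D\in U$, (4.4) shows that $S_{CD}+S_{DC}$ takes values in $U$. Being skew, it kills the annihilator of $U$. The Sklyanin bracket thus restricts to $U$, and $X$ may be an infinite series, since only finitely many of its terms contribute.

A covector on $U\times U$ is a pair $(X,Y)$, acting by $\operatorname{Tr}(X\,\delta A+Y\,\delta B)$. Define
$$\begin{aligned}
\Pi_{-1}(X,Y)&=\big((S_{AB}+S_{BA})X+S_{BB}Y,\ \ S_{BB}X\big),\\
\Pi_0(X,Y)&=\big(S_{AA}X,\ \ -S_{BB}Y\big),\\
\Pi_1(X,Y)&=-\big(S_{AA}Y,\ \ S_{AA}X+(S_{AB}+S_{BA})Y\big).
\end{aligned} \tag{4.5}$$
The bracket $\Pi_0$, modulo gauge transformations, was used by Izosimov for pentagram maps [21]. The other two come from Möbius transformations of $L$. This extends the classical shift $L\mapsto L+\mu$, and is a lattice counterpart of the $sl_2$ action on Hurwitz spaces in [7].

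**Proposition 4.1** Every linear combination of $\Pi_{-1},\Pi_0,\Pi_1$ is a Hamiltonian operator on $U\times U$.

**Proof** Put $C=A+\mu B$ and $D=B+\nu A$, with $\mu\nu\ne1$, and give the pair $(C,D)$ the Hamiltonian operator $\Pi_0$. In the variables $(A,B)$ it sends $(X,Y)$ to
$$\frac{1}{(1-\mu\nu)^2}\Big(S_{CC}(X-\nu Y)+\mu S_{DD}(Y-\mu X),\ \ -S_{DD}(Y-\mu X)-\nu S_{CC}(X-\nu Y)\Big).$$
Expanding $S_{CC}$ and $S_{DD}$ shows that this operator is
$$\frac{(1+\mu\nu)\Pi_0+\mu\Pi_{-1}+\nu\Pi_1}{1-\mu\nu}.$$
The constant multiples of these operators contain an open subset of the span of the $\Pi_\sigma$. The Jacobi identity is polynomial in the three coefficients, so it holds on the whole span. $\square$

Let $\mathcal V\subset U\times U$ be the space of pairs (4.1) with $a_d$ and $b_0$ left free. The next lemma is where the set $\Sigma$ enters.

**Lemma 4.2** Let $\sigma\in\Sigma$ and $(A,B)\in\mathcal V$, and suppose that
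$$(AX+BY)_0=(XA+YB)_0=0. \tag{4.6}$$
Then $\Pi_\sigma(X,Y)\in\mathcal V$. If moreover $AX+BY=XA+YB=0$, then
$$\Pi_\sigma(X,Y)=\big(R(M)A-AR(\hat M),\ \ R(M)B-BR(\hat M)\big), \tag{4.7}$$
where $(M,\hat M)$ is $(BX,XB)$, $(AX,XA)$ or $(-AY,-YA)$ for $\sigma=-1,0,1$ respectively.

**Proof** By (4.4), $S_{AA}$ produces only powers in $[m,d]$, and $S_{BB}$ only powers in $[l,0]$. It remains to examine the first component of $\Pi_{-1}$ and the second component of $-\Pi_1$. These are
$$R(AX+BY)B-BR(XA+YB)+R(BX)A-AR(XB),$$
$$R(AX+BY)A-AR(XA+YB)+R(AY)B-BR(YA).$$
Replace $R$ by $R_+$ and then by $R_-$, and use (4.6). The powers in the first expression lie between $\min(l+1,m)$ and $d$. Those in the second lie between $\min(m+1,l)$ and $\max(d-1,0)$. The first claim now follows from (4.3). Formula (4.7) is read off from these two expressions and (4.5). $\square$

### 4.2. Reduction

Let $[j]=(\Lambda^j-1)/(\Lambda-1)$, acting on functions. For functions $\gamma(x)$ and $\theta(x)$, the corresponding *gauge transformation* of $U\times U$ is
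$$a_j\mapsto e^{\gamma+[j]\theta}a_j,\qquad b_j\mapsto e^{\gamma+[j]\theta}b_j.$$
It consists of the automorphism $\Lambda\mapsto e^\theta\Lambda$, followed by left multiplication by $e^\gamma$. This automorphism, like conjugation by a function, preserves $\operatorname{Tr}$ and commutes with $R$. Hence gauge transformations preserve each $\Pi_\sigma$. They include simultaneous right multiplication of $A$ and $B$ by a function.

The operator $[d]=d+O(\hbar)$ is invertible. So, near $a_d=b_0=1$, there is a unique gauge transformation near the identity that makes $a_d=b_0=1$. Apply it, and then discard the coefficients that do not occur in (4.1). This defines a gauge invariant map $\pi$ onto $\mathcal M$. At a point of $\mathcal M$ its differential is
$$d\pi:\ \delta a_j\mapsto\delta a_j-a_j\,\delta b_0+a_j\,[j][d]^{-1}(\delta b_0-\delta a_d),$$
with the same formula for $\delta b_j$ on replacing $a_j$ by $b_j$. Define
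$$P_\sigma=\hbar^{-1}\,d\pi\circ\Pi_\sigma\circ d\pi^*. \tag{4.8}$$

Put $H_\alpha=\alpha^{-1}\operatorname{Tr}L^\alpha$ for positive multiples $\alpha$ of $1/d$. For $d=1$ also put
$$H_0=\frac1{1-m}\int\log a_m\,dx\quad(m<1),\qquad H_0=\frac1{1-l}\int\log b_l\,dx\quad(m=1).$$

**Theorem 4.3** The $P_\sigma$, $\sigma\in\Sigma$, are local, and every linear combination of them is a Hamiltonian operator. For each $\sigma\in\Sigma$ and $n\ge1$, the $n$th flow (4.2) is generated by $P_\sigma$ with Hamiltonian $H_{n/d-\sigma}$.

**Proof** The entries of $\hbar P_\sigma$ are built from the fields, $\Lambda^{\pm1}$ and $[d]^{-1}$. They vanish at $\hbar=0$, where the algebra is commutative and $S_{CD}=0$. So $P_\sigma$ is local.

Call a covector at a point of $\mathcal M$ *basic* if it annihilates the gauge directions. Basic covectors satisfy (4.6), because the gauge directions include left and right multiplication by functions. The space $\mathcal V$ is spanned by $T\mathcal M$ and the gauge directions. So a basic covector that vanishes on $T\mathcal M$ vanishes on $\mathcal V$.

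By Lemma 4.2 and skew-symmetry, $\langle\xi',\Pi_\sigma\xi\rangle$ for basic $\xi,\xi'$ therefore depends only on their restrictions to $\mathcal M$. Thus
$$\langle\xi',\Pi_\sigma\xi\rangle=\hbar\,\big\langle\xi'|_{\mathcal M},\,P_\sigma\,\xi|_{\mathcal M}\big\rangle. \tag{4.9}$$
In other words, the bracket of two functionals on $\mathcal M$ may be computed from any gauge invariant extensions of them. The bracket of two gauge invariant functionals is again gauge invariant. The Jacobi identity for any combination of the $P_\sigma$ now follows from Proposition 4.1.

For $\alpha>0$, the formula for $H_\alpha$ defines a gauge invariant functional on $\mathcal V$ near $\mathcal M$. Since $\delta H_\alpha=\operatorname{Tr}(L^{\alpha-1}\delta L)$, its differential is represented by the basic covector
$$(X,Y)=(B^{-1}L^{\alpha-1},\,-B^{-1}L^\alpha).$$
This satisfies $AX+BY=XA+YB=0$, and (4.7) applies with $(M,\hat M)=(L^{\alpha+\sigma},\hat L^{\alpha+\sigma})$. Now $R(M)=M_+-\frac12M_0-\frac12M$. The terms $\frac12M$ and $\frac12\hat M$ cancel in (4.7), and the terms of degree zero give a gauge direction, which $d\pi$ removes. What remains is (4.2) with $n/d=\alpha+\sigma$.

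This covers every case except $\sigma=d=n=1$. For that case consider the integrals of $\log a_1$, $\log a_m$, $\log b_0$ and $\log b_l$ on $\mathcal V$. Their differentials are $(A^{-1},0)$ and $(0,B^{-1})$. The inverses are expanded in decreasing powers for the top coefficients and in increasing powers for the bottom ones.

Since $R(1)=0$, the operator $\Pi_1$ kills $(A^{-1},0)$. It sends $(0,-B^{-1})$ to the right side of (4.7) with $(M,\hat M)=(L,\hat L)$, expanded in the same way as $B^{-1}$. For decreasing powers this is the first flow, up to gauge. For increasing powers and $m>l$ it is zero, because then $R(L)=\frac12L$ and $R(\hat L)=\frac12\hat L$. Hence the first flow is generated by
$$\int\Big(\frac{\log a_m-m\log a_1}{1-m}-\log b_0\Big)dx\quad(m<1),\qquad \int\Big(\frac{\log b_l-l\log a_1}{1-l}-\log b_0\Big)dx\quad(m=1).$$
Each of these is gauge invariant and restricts to $H_0$ on $\mathcal M$. $\square$

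When $d=1$ no inverse of $[d]$ is needed, and the $\hbar P_\sigma$ are finite difference operators with polynomial coefficients.

**Example 4.4** For $A=\Lambda+a$ and $B=1+b\Lambda^{-1}$, formula (4.8) gives
$$\hbar P_{-1}=\begin{pmatrix}\Lambda b-b\Lambda^{-1}&(\Lambda-1)b\\ b(1-\Lambda^{-1})&0\end{pmatrix},$$
the known first structure of the Ablowitz–Ladik hierarchy [11, 12].

**Example 4.5** The generalised Ablowitz–Ladik hierarchy of type $(a,b)$ in [13] has $d=1$, $m=1-a$ and $l=-b$. By (4.3) it carries $P_{-1}$ if $a\ge b$, and $P_1$ if $a\le b+2$. It is therefore bi-Hamiltonian for all $a,b$, and tri-Hamiltonian whenever $a-b$ is $0$, $1$ or $2$. The case treated in [13] is $(3,1)$. The cases $a=b$ are the hierarchies that Takasaki associated with generalised conifolds [22].

## 5. The dispersionless limit and the central invariants

From now on $m\ne l$. The *symbol* $P(\kappa)$ of a local operator $P$ is obtained from $\hbar P$ by taking the fields constant and replacing $\hbar\partial_x$ by $\kappa$. Thus $P(\kappa)=g\kappa+O(\kappa^2)$, where $g$ is the contravariant metric of the dispersionless limit.

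For a function $F(p)$ write $F^\pm(p)=F(e^{\pm\kappa/2}p)$. By the implicit function theorem, applied to $(\mathcal L^+-\mathcal L^-)/\kappa$, there are unique analytic functions $z_k(\kappa)$ and $\mu_k(\kappa)$ near $\kappa=0$ with
$$\mathcal L^+(z_k)=\mathcal L^-(z_k)=\mu_k,\qquad z_k(0)=p_k. \tag{5.1}$$
Both are even in $\kappa$.

Closed formulae for the symbols of three families were obtained in [14] and expanded there to second order. Evaluating at the points $z_k$ makes the symbols exactly diagonal.

**Theorem 5.1** There is a matrix $T(\kappa)$, analytic at $\kappa=0$ and independent of $\sigma$, whose columns at $\kappa=0$ are $d\lambda_1,\dots,d\lambda_N$, such that for all $\sigma\in\Sigma$
$$T(-\kappa)^{\mathsf T}P_\sigma(\kappa)\,T(\kappa)=\operatorname{diag}\Big(\mu_k^{\sigma+1}\,z_k\,(\mathcal L^+-\mathcal L^-)'(z_k)\Big). \tag{5.2}$$

**Proof** Let $A$ and $B$ have constant coefficients, and put $E=e^{\kappa x/2\hbar}$. Represent the operator $E\,F(\Lambda)\,E$, which is said to have mode $\kappa$, by the series $F(p)$. Left and right multiplication by $A$ then become multiplication by $A^+$ and $A^-$ respectively, and likewise for $B$. The trace density of a product of modes $-\kappa$ and $\kappa$ is the constant term of the product of the two series. For small $\kappa\ne0$, the gauge directions of either mode are spanned by $(A^+,B^+)$ and $(A^-,B^-)$.

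Let $\delta_z=\sum_{j\in\mathbb Z}(p/z)^j$. For a Laurent polynomial $F$,
$$F\delta_z=F(z)\delta_z,\qquad (p-z)R(\delta_z)=-\tfrac12(p+z). \tag{5.3}$$
Consider the covector $\xi_k(\kappa)=(\delta_{z_k},-\mu_k\delta_{z_k})$ of mode $\kappa$. It sends a vector $(\dot A,\dot B)$ of the opposite mode to $\dot A(z_k)-\mu_k\dot B(z_k)$. By (5.1) it is basic and satisfies $AX+BY=XA+YB=0$. So (4.7) applies, with
$$M=\mu_k^{\sigma+1}B^+(z_k)\,\delta_{z_k},\qquad \hat M=\mu_k^{\sigma+1}B^-(z_k)\,\delta_{z_k}.$$

The Laurent polynomials $B^-(z_k)A^+-B^+(z_k)A^-$ and $B^-(z_k)B^+-B^+(z_k)B^-$ vanish at $z_k$. Hence (5.3) shows that $\langle\xi_j(-\kappa),\Pi_\sigma\xi_k(\kappa)\rangle$ is the value at $p=z_j$ of
$$\mu_k^{\sigma+1}\frac{p+z_k}{2(p-z_k)}\Big[B^-(z_k)\,(A^+-\mu_jB^+)-B^+(z_k)\,(A^--\mu_jB^-)\Big].$$
The square bracket vanishes at $z_j$, so the value is zero for $j\ne k$. For $j=k$ it is
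$$\mu_k^{\sigma+1}z_k\,B^+(z_k)B^-(z_k)\,(\mathcal L^+-\mathcal L^-)'(z_k).$$

Let the $k$th column of $T(\kappa)$ consist of the components of $\xi_k(\kappa)/B^+(z_k)$ along $\mathcal M$, with the factor $e^{\kappa x/\hbar}$ removed. Then (5.2) follows from (4.9). At $\kappa=0$ this covector sends $(\dot A,\dot B)$ to $\dot{\mathcal L}(p_k)$, so it is $d\lambda_k$. $\square$

**Corollary 5.2** The dispersionless limit of $P_\sigma$ is the Dubrovin–Novikov operator of $g_\sigma$. Outside the exceptional case of Theorem 3.2, every local Hamiltonian structure of the dispersionless hierarchy thus lifts to the lattice. Outside that case, too, every local Hamiltonian operator for (4.2) with non-degenerate leading term has the same leading term as a combination of the $P_\sigma$.

**Proof** The coefficient of $\kappa$ in (5.2) is $\lambda_k^{\sigma+1}p_k^2\mathcal L''(p_k)$, which is $g_\sigma$ in the coordinates $\lambda_k$. The leading term of a local Hamiltonian operator for (4.2) is a Hamiltonian operator for (1.2), so Theorem 3.2 applies to it. $\square$

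In particular, the rational reduction of bidegree $(a,b)$ has a local bi-Hamiltonian structure with independent non-degenerate leading terms if and only if $a=1$ or $b=1$.

Central invariants can be read from the symbols [23]. Suppose the leading metrics of a pair $(P,Q)$ are $\operatorname{diag}(F_k)$ and $\operatorname{diag}(w_kF_k)$ in coordinates $w_k$. The central invariants $c_k$ are then determined by the expansion
$$w=w_k+3F_kc_k\kappa^2+O(\kappa^4)$$
of the roots of $\det\big(Q(\kappa)-wP(\kappa)\big)=0$.

**Corollary 5.3** Let $P=\sum\varphi_\sigma P_\sigma$ and $Q=\sum\chi_\sigma P_\sigma$ be linearly independent, the sums being over $\Sigma$. Put $\varphi(\lambda)=\sum\varphi_\sigma\lambda^{\sigma+1}$ and $\chi(\lambda)=\sum\chi_\sigma\lambda^{\sigma+1}$. The central invariants of $(P,Q)$ are
$$c_k=\frac1{24}\,\frac{\varphi}{\varphi\dot\chi-\chi\dot\varphi}\bigg|_{\lambda=\lambda_k}.$$
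In particular they all equal $1/24$ for $(P_{-1},P_0)$, and $-1/24$ for $(P_1,P_0)$.

**Proof** Put $w(\lambda)=\chi/\varphi$. By (5.2) the roots are exactly $w(\mu_k)$, so $w_k=w(\lambda_k)$ and
$$F_k=\dot w(\lambda_k)^2\,\varphi(\lambda_k)\,p_k^2\mathcal L''(p_k).$$
Since $z_k=p_k+O(\kappa^2)$ and $\mu_k$ is even in $\kappa$, (5.1) gives
$$\mu_k=\lambda_k+\tfrac18p_k^2\mathcal L''(p_k)\kappa^2+O(\kappa^4).$$
Hence $c_k=1/(24\,\varphi\,\dot w)$ at $\lambda_k$. $\square$

**Example 5.4** For the Toda chain, $\mathcal L=p+a_0+a_{-1}/p$. Here $z_k=\pm\sqrt{a_{-1}}$, and the roots for $(P_{-1},P_0)$ are $\mu_k=a_0\pm2\sqrt{a_{-1}}\cosh(\kappa/2)$.

## 6. Comments

The same condition, that $\mathcal L^\sigma$ have no multiple pole, appears for different reasons in the two halves of the paper. In section 3 it says that $\mathcal L^\sigma$ belongs to $\mathcal R$. In section 4 it arises because gauge invariance, through (4.6), removes exactly one power of $\Lambda$ at each end of an operator.

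The classification concerns non-degenerate metrics and assumes $\epsilon_0\ne0$. When $\epsilon_0=0$ the value $\mathcal L(0)$ does not evolve and the natural metrics are degenerate [5]. Theorem 4.3 still gives compatible operators in that case, for any number of simple poles, but no claim is made that these are all.

Lattice versions have been constructed only when the movable zeros and poles are simple. It is also left open whether the extra metric for the exponents $(1,1,1,-3)$ has a dispersive lift, for instance when $L=\Lambda^3+a_2\Lambda^2+a_1\Lambda$.

Finally, the existence theorem of [7] holds in every genus. Step 1 of the proof of Theorem 3.2 uses the holomorphic vector fields $q(p)\partial_p$ of the sphere, so a converse in higher genus would need a further idea.
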